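\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\I}{{\rm i}}
\newcommand{\bA}{\bar A}
\newcommand{\bB}{\bar B}
\newcommand{\cB}{{\cal B}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cM}{{\cal M}}

\begin{document}

\begin{center}
{\LARGE\bf Central Charge Algebras and the Breaking\\[2mm] of $N=8$ to $N=1$ in Flat Space}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
\noindent
We construct a gauging of maximal four-dimensional supergravity with a Minkowski vacuum that preserves exactly one supersymmetry. We also prove that no Minkowski vacuum of any gauging preserves exactly three. Spontaneous breaking from $N=8$ to $N'$ is therefore possible in flat space if and only if $N'=0,1,2,4$ or $6$. In every supersymmetric flat vacuum, the gauged central charges define a seven-dimensional complex Lie algebra whose Laplacian determines the whole mass spectrum.
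\end{abstract}

\section{Introduction}

Four-dimensional supergravity allows as many as eight supersymmetries, while chiral matter allows at most one. It is natural to ask whether $N=8$ can break spontaneously to $N=1$ without generating a cosmological constant. Altendorfer and Bagger \cite{AB} gave this problem as their motivation, and treated the simpler case of $N=2$ broken to $N=1$. They unHiggsed three dual versions of the massive spin-3/2 multiplet, to leading order in the fields, and found that the supersymmetries close on spontaneously broken abelian central charges. Here we take up the $N=8$ problem itself.

At first sight the answer seems to be no. In the Scherk--Schwarz vacua \cite{CSS}, each massive gravitino owes its mass to a charge under an unbroken $U(1)$. Charged particles come with antiparticles, so the gravitini become massive in pairs, and the number $N'$ of unbroken supersymmetries is even. This reasoning has a loophole. A gravitino in a long multiplet need not carry any conserved charge, because the central charges can themselves be spontaneously broken.

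For $N=2$ the loophole is well understood. Nonlinear models were built in \cite{CGP,FGP}, and the general conditions were found in \cite{LST}. Breaking patterns of matter-coupled $N=4$ were obtained in \cite{TZ}. For $N=8$ much less is known. Multiplet counting excludes $N'=5$ and $7$, but it allows $N'=1$ and $3$ \cite{ADFL,DI}. Dall'Agata and Inverso \cite{DI} singled out a candidate spectrum for $N'=3$, and noted that no flat vacuum with odd $N'$ was known. The large families found later \cite{DZ,CDIZ} again break supersymmetry in steps of two. To our knowledge both remaining cases have stayed open.

In this paper we settle both. We will give an explicit gauging with an $N'=1$ Minkowski vacuum. It contains seven massive spin-3/2 multiplets, each of which can be put in any of the three dual forms of \cite{AB}, within a complete nonlinear theory. We will then show that $N'=3$ is impossible. All of our statements refer to the classical two-derivative gauged supergravities of \cite{dWST}.

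We first build the vacuum from a four-dimensional commutative algebra. We then study the central charges in the commutator of an unbroken supersymmetry with the other seven. They close into a Lie algebra, which fixes $N'$ and all the masses, and which supplies the obstruction to $N'=3$.

\section{The SuperHiggs Effect in Maximal Supergravity}

\subsection{Gaugings and Flat Vacua}

We begin by collecting the results of \cite{dWST,LeD} that we need, in the conventions of Section 2.1 of \cite{GST}. A gauging is a linear map $X$ from the $\bf 56$ of $E_{7(7)}$ to its Lie algebra. It belongs to the $\bf 912$ and obeys the closure condition
\begin{equation}
[X_{\mathbb M},X_{\mathbb N}]=-X_{\mathbb{MN}}{}^{\mathbb P}X_{\mathbb P}\ .
\label{closure}
\end{equation}
Equivalently, $X$ is invariant under the gauge algebra. Equivalently again, the orthogonal complement of $\ker X$ is isotropic for the symplectic form.

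At any point of the scalar manifold, $X$ is parametrized by two $SU(8)$ tensors: a symmetric $A_{ij}$ and a traceless $B^n{}_{ijk}=B^n{}_{[ijk]}$. We take $i=0,\dots,7$ and denote complex conjugates by bars. The generator $X_{ij}$ has components
\begin{align}
(T_{ij})_{kl}{}^{mn}&=\tfrac12\big(\delta_{[k}^{[m}B^{n]}{}_{l]ij}+\delta^{mn}_{i[k}A_{l]j}-\delta^{mn}_{j[k}A_{l]i}\big)\ ,\nonumber\\
(T_{ij})_{klpq}&=\tfrac1{24}\epsilon_{klpqrstu}\,\delta^r_{[i}\bB_{j]}{}^{stu}\ .
\label{T}
\end{align}
The first line is its part in the complexified $su(8)$, and the second is its noncompact part. The fermions transform as
\begin{equation}
\delta\psi^i_\mu=2D_\mu\epsilon^i+\sqrt2\,\bA^{ij}\gamma_\mu\epsilon_j+\dots\ ,\qquad
\delta\chi^{ijk}=-2\bB_l{}^{ijk}\epsilon^l+\dots
\end{equation}
We write $a_l{}^m=A_{li}\bA^{mi}$. The squared gravitino masses are the eigenvalues of $2a$. The closure condition implies
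\begin{align}
0={}&B^k{}_{lij}\bB_n{}^{mij}-\bB_l{}^{kij}B^m{}_{nij}-4B^{(k}{}_{lni}\bA^{m)i}-4\bB_{(n}{}^{mki}A_{l)i}\nonumber\\
&-2\delta^m_l a_n{}^k+2\delta^k_n a_l{}^m\ ,\label{Q1}\\[1mm]
0={}&B^r{}_{ijk}\bB_r{}^{mnp}-9B^{[m}{}_{r[ij}\bB_{k]}{}^{np]r}-9\delta_{[i}^{[m}B^n{}_{|rs|j}\bB_{k]}{}^{p]rs}\nonumber\\
&-9\delta_{[ij}^{[mn}B^{|u|}{}_{k]rs}\bB_u{}^{p]rs}+\delta_{ijk}^{mnp}B^u{}_{rst}\bB_u{}^{rst}\ ,\label{Q3}
\end{align}
as well as the Ward identity for the scalar potential,
\begin{equation}
3V\delta_l^m=\bB_l{}^{ijk}B^m{}_{ijk}-18\,a_l{}^m\ .
\label{Ward}
\end{equation}

Suppose that at some point there is a nonzero $\epsilon$ with
\begin{equation}
A_{ij}\epsilon^j=0\ ,\qquad \bB_l{}^{ijk}\epsilon^l=0\ .
\label{Killing}
\end{equation}
Contracting (\ref{Ward}) with $\epsilon$ and its conjugate writes $V$ as a difference of squares of quantities that vanish at this point. Hence $V$ and its first derivatives vanish, and the point is a supersymmetric Minkowski vacuum. When $V=0$, the first condition in (\ref{Killing}) implies the second, so $N'=\dim\ker A$.

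\subsection{Breaking $N=8$ to $N=1$}

Under $SL(2)\times SO(6,6)$ the embedding tensor decomposes as
\begin{equation}
{\bf 912}=({\bf 2},{\bf 220})+({\bf 2},{\bf 12})+({\bf 1},{\bf 352'})+({\bf 3},{\bf 32})\ .
\label{912}
\end{equation}
We keep only the electric half of the first term, a real three-form $F_{MNP}$. Dibitetto, Guarino and Roest \cite{DGR} give the corresponding $X$ and solve (\ref{closure}) in this sector; see their eqs.~(28)--(40). Their result says that $F$ defines a gauging of $N=8$ supergravity if and only if
\begin{equation}
F_{R[MN}F_{PQ]}{}^R=0\ ,\qquad F_{MNP}F^{MNP}=0\ .
\label{DGR}
\end{equation}

We look for an $SO(3)$-invariant solution, a sector also studied in \cite{DGR2}. Consider $\mathbb C\oplus\mathbb C$ as a real commutative algebra, with the linear form
\begin{equation}
\tau(z,w)={\rm Re}\,z+{\rm Im}\,z-2\,{\rm Re}\,w
\end{equation}
and the basis
\begin{equation}
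u_1=\big(\sqrt2,\tfrac1{\sqrt2}\big),\quad u_2=\big(0,\tfrac{\I}{\sqrt2}\big),\quad u_3=(1,1),\quad u_4=\big(\tfrac{\I-1}{\sqrt2},0\big)\ .
\end{equation}
One finds $\eta_{IJ}\equiv\tau(u_Iu_J)={\rm diag}(1,1,-1,-1)$. The nonzero components of the symmetric tensor $\lambda_{IJK}\equiv\tau(u_Iu_Ju_K)$ are
\begin{gather}
\lambda_{111}=\tfrac3{\sqrt2}\ ,\qquad \lambda_{122}=\tfrac1{\sqrt2}\ ,\qquad \lambda_{113}=\lambda_{223}=1\ ,\nonumber\\
\lambda_{144}=-\sqrt2\ ,\qquad \lambda_{333}=\lambda_{344}=-1\ ,\qquad \lambda_{444}=\sqrt2\ .
\label{lambda}
\end{gather}
Split the $SO(6,6)$ index as $M=(Ix)$, with $x=1,2,3$, and set
\begin{equation}
\eta_{(Ix)(Jy)}=\eta_{IJ}\delta_{xy}\ ,\qquad F_{(Ix)(Jy)(Kz)}=g\,\lambda_{IJK}\,\epsilon_{xyz}\ .
\label{F}
\end{equation}
These are the structure constants of $so(3)\otimes(\mathbb C\oplus\mathbb C)=so(3,1)\oplus so(3,1)$, so the Jacobi identity in (\ref{DGR}) holds. For the second condition, we group the terms by their number of negative directions:
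\begin{equation}
\lambda_{IJK}\lambda^{IJK}=\big(\tfrac92+\tfrac32\big)-(3+3)+6-(1+3+2)=0\ .
\end{equation}
Therefore (\ref{F}) is a consistent gauging of the maximal theory.

Let us now examine the origin of the scalar manifold. Denote the six positive directions by $m,n,p$ and the six negative ones by $\hat m,\hat n,\hat p$. They are rotated by $SU(4)\times SU(4)\subset SU(8)$, under which
\begin{align}
{\bf 8}&=({\bf 4},{\bf 1})+({\bf 1},{\bf 4})\ ,\nonumber\\
{\bf 220}&=({\bf 10}+\overline{\bf 10},{\bf 1})+({\bf 15},{\bf 6})+({\bf 6},{\bf 15})+({\bf 1},{\bf 10}+\overline{\bf 10})\ .
\end{align}
We split $i=(\mu,\hat\mu)$ accordingly. The tensors $A$ and $B$ are linear in $F$, and each representation occurs once in the $\bf 220$. By Schur's lemma, components with an odd number of hatted indices vanish. With $\cD=\frac16F_{mnp}\gamma^{mnp}$ and $\hat\cD=\frac16F_{\hat m\hat n\hat p}\gamma^{\hat m\hat n\hat p}$, the others that we need are
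\begin{gather}
A_{\mu\nu}\propto\cD_{\mu\nu}\ ,\qquad A_{\hat\mu\hat\nu}\propto\hat\cD_{\hat\mu\hat\nu}\ ,\qquad
B^\mu{}_{\nu\rho\sigma}\propto\epsilon_{\nu\rho\sigma\kappa}\bar\cD^{\mu\kappa}\ ,\nonumber\\
B^\mu{}_{\nu\hat\rho\hat\sigma}\propto F_{mn\hat p}(\gamma^{mn})^\mu{}_\nu\,\gamma^{\hat p}_{\hat\rho\hat\sigma}\ ,\qquad
B^{\hat\mu}{}_{\hat\nu\rho\sigma}\propto F_{\hat m\hat np}(\gamma^{\hat m\hat n})^{\hat\mu}{}_{\hat\nu}\,\gamma^p_{\rho\sigma}\ .
\label{Schur}
\end{gather}
The first two constants of proportionality are nonzero. Indeed, $A$ and $B$ parametrize the whole $\bf 912$, and only the first term of (\ref{912}) contains $({\bf 10},{\bf 1})$ or $({\bf 1},{\bf 10})$. Its magnetic half is an $SO(2)$ rotation of its electric half, and this rotation multiplies the two blocks of $A$ by phases. We will not need the values of any of the constants.

To evaluate (\ref{Schur}), introduce the null vectors
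\begin{equation}
Z^I=\tfrac1{\sqrt2}(1,-\I,0,0)\ ,\qquad Y^I=\tfrac1{\sqrt2}(0,0,1,-\I)\ .
\end{equation}
From (\ref{lambda}) we obtain the key relation
\begin{equation}
\lambda_{IJK}Z^JZ^K=\eta_{IJ}Z^J\ ,
\label{idem}
\end{equation}
together with
\begin{equation}
\lambda(Y,Y,Y)=-\lambda(Y,Y,\bar Y)=\frac{2+\I\sqrt2}{2\sqrt2}\ .
\label{YYY}
\end{equation}
Write the unhatted gamma matrices in terms of three fermionic oscillators,
\begin{equation}
\gamma^{Ix}=\sqrt2\,(Z^Ib_x^\dagger+\bar Z^Ib_x)\ ,\qquad I=1,2\ .
\end{equation}
The $\bf 4$ consists of the empty state $|0\rangle$ and the three doubly occupied states. The operator $\cD=g\lambda_{IJK}\gamma^{I1}\gamma^{J2}\gamma^{K3}$ reverses all three occupation numbers. By (\ref{idem}), its amplitudes in units of $\pm2\sqrt2\,g$ are
\begin{equation}
\lambda(Z,Z,Z)=0\quad\hbox{on }|0\rangle\ ,\qquad
\lambda(Z,\bar Z,\bar Z)=1\quad\hbox{on the other three states}.
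\end{equation}
Moreover, for a negative direction $\hat p=(Kz)$, with $K=3,4$,
\begin{equation}
F_{mn\hat p}\gamma^{mn}|0\rangle=2g\,\lambda_{IJK}Z^IZ^J\,\epsilon_{xyz}\,b_x^\dagger b_y^\dagger|0\rangle=0\ ,
\label{gaugino}
\end{equation}
again by (\ref{idem}). The conjugate equations hold for the conjugate spinor. Every component of $B^\mu{}_{ijk}$ therefore vanishes when $\mu$ points along $|0\rangle$, and this spinor solves both conditions (\ref{Killing}).

The same calculation applies to $\hat\cD$, with $Y$ in place of $Z$. By (\ref{YYY}), all four of its amplitudes have squared modulus $3/4$. Hence $A$ has rank seven. {\it The origin is a Minkowski vacuum with exactly one unbroken supersymmetry.}

The $SL(2)/SO(2)$ scalar only rescales $F$, up to an $SO(2)$ rotation. It is therefore an exact classical modulus of this vacuum.

\subsection{Dual Versions of the Massive Multiplets}

The dual representations of \cite{AB} now follow from the freedom to choose an electric frame. This step is an application of the formalism of \cite{mag,dWST}, which supplies the nonlinear Lagrangian in every frame.

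Let $J$ be the $SU(8)$-invariant complex structure on the $\bf 56$. Because $(\ker X)^\perp$ is isotropic, there is an orthonormal basis $(v_\Lambda,Jv_\Lambda)$ in which the $v_\Lambda$ diagonalize the vector mass matrix and $X(Jv_\Lambda)=0$. If $v_\Lambda$ is chosen to be electric, a mode of mass $M$ is a vector that eats a scalar $\phi$. If $Jv_\Lambda$ is chosen instead, the scalar couples to a magnetic vector $\tilde V_\mu$, and a two-form $b_{\mu\nu}$ appears. The quadratic terms for this mode are then
\begin{equation}
{\cal L}=-\tfrac14(V_{\mu\nu}+Mb_{\mu\nu})^2-\tfrac12(\partial_\mu\phi-M\tilde V_\mu)^2+Mh^\mu\tilde V_\mu\ ,
\end{equation}
where $V_{\mu\nu}$ is the electric field strength and $h^\mu=\frac12\epsilon^{\mu\nu\rho\sigma}\partial_\nu b_{\rho\sigma}$. Eliminating $\tilde V_\mu$ gives
\begin{equation}
{\cal L}=\tfrac12h^\mu h_\mu-\tfrac14(V_{\mu\nu}+Mb_{\mu\nu})^2\ .
\end{equation}
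This is a tensor that eats a vector, as in \cite{AB}. The choice can be made separately for each $\Lambda$. Each of the seven spin-3/2 multiplets can therefore be described by two vectors, by a vector and a tensor, or by two tensors.

\section{Lie Algebras from Partial Supersymmetry Breaking}

\subsection{The Central Charges}

We now turn to an arbitrary supersymmetric Minkowski vacuum of an arbitrary gauging. Align an unbroken supersymmetry with $i=0$, so that $A_{0i}=B^0{}_{ijk}=0$, and let $a,b,c=1,\dots,7$.

The commutator of two supersymmetries contains the gauge transformation generated by $\bar\epsilon_2^{\,i}\epsilon_1^jX_{ij}+h.c.$ \cite{dWST}. The analogues of the central charge of \cite{AB} are thus the seven generators $X_{0a}$. From (\ref{T}) we find
\begin{equation}
(T_{0a})_{0b}{}^{mn}=\tfrac14\,\delta_0^{[m}B^{n]}{}_{0ab}\ ,\qquad (T_{0a})_{0bpq}=0\ .
\end{equation}
The seven directions $[0a]$ of the complexified $\bf 56$ are therefore closed under the action of the $X_{0a}$, and
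\begin{equation}
[X_{0a},X_{0b}]\propto f^c{}_{ab}\,X_{0c}\ ,\qquad f^c{}_{ab}\equiv B^c{}_{0ab}\ .
\end{equation}
Applying (\ref{closure}) to a third such direction gives the Jacobi identity for $f$. We obtain a seven-dimensional complex Lie algebra $L$ with a Hermitian metric. It is the finite-dimensional counterpart of the involutive subbundle that Ashmore, Strickland-Constable, Tennyson and Waldram associate with an $N=1$ compactification \cite{ASTW}. Those authors also relate massless moduli to cohomology.

Let $\alpha,\beta$ label the unbroken supersymmetries. Setting $k=\alpha$ and $n=\beta$ in (\ref{Q1}) gives
\begin{equation}
\bB_l{}^{\alpha ij}B^m{}_{\beta ij}=2\,\delta^\alpha_\beta\,a_l{}^m\ .
\label{gram}
\end{equation}
Let $d$ be the Lie algebra differential on forms, with $(d\theta)_{ab}=f^c{}_{ab}\theta_c$. We use the norm $|\omega|^2=\frac1{k!}\omega_{i_1\dots i_k}\bar\omega^{i_1\dots i_k}$, and set $\Delta=dd^\dagger+d^\dagger d$. For $\alpha=\beta=0$, equation (\ref{gram}) states that
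\begin{equation}
\Delta=a\qquad\hbox{on one-forms}.
\label{one}
\end{equation}
The closed one-forms are those that annihilate $[L,L]$. Hence
\begin{equation}
N'=1+\dim L/[L,L]\ .
\label{count}
\end{equation}
In particular, $N'=1$ if and only if $L$ is perfect, $[L,L]=L$.

There are only two such algebras. The radical $r$ of a perfect algebra is nilpotent, and $r/[r,r]$ contains no singlets of the Levi factor. In dimension seven the Levi factor must then be $sl_2$, with $\dim r=4$. If $r/[r,r]$ were a triplet, $[r,r]$ would be a singlet quotient of $\Lambda^2{\bf 3}={\bf 3}$. If it were a doublet, $[r,[r,r]]$ would be a singlet quotient of ${\bf 2}\otimes{\bf 1}$. Neither is possible, so $r$ is abelian and
\begin{equation}
L=sl_2\ltimes({\bf 2}+{\bf 2})\qquad\hbox{or}\qquad L=sl_2\ltimes{\bf 4}\ .
\label{two}
\end{equation}
Both have trivial center, so they embed in the complexified gauge algebra. It follows that no solvable gauging can break $N=8$ to $N=1$ in flat space. This covers abelian gaugings and the flat groups of \cite{CSS}.

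For the vacuum of Section 2.2, write $L=s+r$, where $s$ is the unhatted triplet and $r$ is spanned by the hatted directions. Then $[s,s]\subset s$, $[s,r]\subset r$ and $[r,r]\subset s$. The last bracket vanishes by (\ref{Schur}) and (\ref{gaugino}). The first is proportional to $\epsilon_{xyz}$, by $SO(3)$ invariance. The second comes from the last entry of (\ref{Schur}), in which $\gamma^p_{0x}$ selects the direction $Z$ or $\bar Z$. For $J,K\in\{3,4\}$,
\begin{equation}
\lambda_{IJK}Z^I=\lambda_{IJK}\bar Z^I=-\delta_{J4}\delta_{K4}\ ,
\end{equation}
so $s$ acts on $r$ by multiples of $\epsilon_{xyz}\gamma^{4y}\gamma^{4z}$. These matrices generate a unitary $su(2)$ representation with two doublets. Since $L$ is perfect, both constants of proportionality are nonzero, and the Jacobi identity fixes their ratio. Thus $L$ is the first algebra in (\ref{two}), with an $su(2)$-invariant metric.

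\subsection{The Mass Spectrum}

Equation (\ref{one}) extends to the lower spins. Let $e^0$ be the one-form along $i=0$. Extend $\Delta$ to all forms on $\mathbb C^8$ by letting it commute with $e^0\wedge$. We will show that the squared masses of the vectors and of the spin-1/2 fermions are the eigenvalues of $2\Delta$ on two-forms and three-forms, respectively.

For a two-form $\omega$, define
\begin{equation}
P[\omega]=a_k{}^p\,\omega_{jp}\bar\omega^{jk}\ ,\qquad
S[\omega]=B^n{}_{rsj}\bB_k{}^{prs}\,\omega_{np}\bar\omega^{jk}\ .
\end{equation}
For a three-form $\chi$, let $\chi_i$ and $\chi_{ij}$ be its interior products with basis vectors, and define
\begin{align}
S_0&=\sum_r|\bB_r{}^{mnp}\chi_{mnp}|^2\ ,& S_1&=\sum_iP[\chi_i]\ ,\nonumber\\
S_2&=\sum_iS[\chi_i]\ ,& S_3&=B^m{}_{rij}\bB_k{}^{npr}\chi_{mnp}\bar\chi^{ijk}\ .
\end{align}
With $V=0$, the trace of (\ref{Q1}) over $k$ and $n$ gives $B^k{}_{lij}\bB_k{}^{mij}=2a_l{}^m+2\delta_l^m\,{\rm tr}\,a$. Contracting (\ref{Q3}) with $\chi$ and $\bar\chi$ then yields
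\begin{equation}
S_0=9S_3+9S_2+18S_1\ .
\label{master}
\end{equation}

Consider first the vectors. Their mass matrix is a real $56\times56$ matrix, whose complex-linear block is \cite{LeD,GST}
\begin{equation}
\cM_{ij}{}^{kl}=-\tfrac16\bB_{[i}{}^{npq}\delta_{j]}^{[k}B^{l]}{}_{npq}+\tfrac12\bB_{[i}{}^{pq[k}B^{l]}{}_{j]pq}\ .
\end{equation}
This block is the average of the full matrix and its conjugate by $J$. The two have orthogonal ranges, because $(\ker X)^\perp$ is isotropic. The 28 physical squared masses are therefore the eigenvalues of $2\cM$. Using (\ref{Ward}),
\begin{equation}
2\langle\omega,\cM\omega\rangle=3P[\omega]+\tfrac12S[\omega]\ .
\label{vec}
\end{equation}

For $\omega=e^0\wedge\theta$, equation (\ref{gram}) gives $P[\omega]=\langle\theta,a\theta\rangle$ and $S[\omega]=-2\langle\theta,a\theta\rangle$. Hence $\cM=\Delta$ on this block. The block does not mix with $\Lambda^2L^*$. The mixed terms involve $f^k{}_{ij}\bB_n{}^{mij}$ antisymmetrized in $k,m\ne0$, and (\ref{Q1}) with $l=0$ shows that this expression is symmetric.

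For $\omega\in\Lambda^2L^*$ we have
\begin{equation}
|d\omega|^2=P[\omega]+f^m{}_{ij}\bar f_k{}^{jp}\,\omega_{mp}\bar\omega^{ki}\ .
\end{equation}
Now choose $\chi=e^0\wedge\omega$. Since $B^0{}_{ijk}=0$, the four contractions reduce to
\begin{align}
S_0&=36|d^\dagger\omega|^2\ ,& S_1&=2P[\omega]\ ,\nonumber\\
S_2&=S[\omega]-2P[\omega]\ ,& S_3&=4P[\omega]-4|d\omega|^2\ .
\end{align}
Equation (\ref{master}) becomes $S[\omega]=4|d\omega|^2+4|d^\dagger\omega|^2-6P[\omega]$. Substituting in (\ref{vec}), we conclude that
\begin{equation}
\cM=\Delta\qquad\hbox{on all two-forms}.
\label{twoforms}
\end{equation}

Next consider the spin-1/2 fields. Their mass matrix is $\frac{\sqrt2}{12}\epsilon^{ijkpqr[lm}B^{n]}{}_{pqr}$ \cite{GST}. It equals $\sqrt2\,{*\cB}$, where $\cB$ is the even derivation that sends $e^n$ to $\frac16B^n{}_{pqr}\,e^p\wedge e^q\wedge e^r$. Expanding the wedge product into its $1+6+3$ shuffles gives
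\begin{equation}
|\cB\chi|^2=\tfrac32S_1+\tfrac12S_2+\tfrac14S_3\ ,\qquad |\cB^\dagger\chi|^2=\tfrac1{36}S_0\ .
\end{equation}
By (\ref{master}) and (\ref{vec}),
\begin{equation}
|\cB\chi|^2-|\cB^\dagger\chi|^2=S_1+\tfrac14S_2
=\sum_i\langle\chi_i,\cM\chi_i\rangle-\sum_{i<j}\langle\chi_{ij},a\chi_{ij}\rangle\ .
\label{three}
\end{equation}
We may replace $\cM$ and $a$ by $\Delta$, using (\ref{twoforms}) and (\ref{one}). When normal ordered, the anticommutator $\Delta$ is the sum of a one-body term $H_1$ and a two-body term $H_2$. The first sum in (\ref{three}) is the expectation value of $2H_1+H_2$, and the second is that of $H_1$. Therefore
\begin{equation}
\cB^\dagger\cB-\cB\cB^\dagger=\Delta\qquad\hbox{on three-forms}.
\end{equation}

The Goldstini span the image of $\cB$ on one-forms. The Goldstino of a gravitino of mass $m$ is an eigenvector of the spin-1/2 mass matrix with mass $2m$, and the physical fermion masses are those on the orthogonal complement \cite{DZ,GST}. On that complement $\cB^\dagger=0$, so the squared masses are the eigenvalues of $2\Delta$. On a Goldstino, (\ref{Ward}) gives $2\cB\cB^\dagger=3m^2$, so $2\Delta=4m^2-3m^2=m^2$. The physical spin-1/2 spectrum is thus the spectrum of $2\Delta$ with one eigenvalue removed for each massive gravitino.

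Let $\sigma_k$ be the list of nonzero eigenvalues of $2d^\dagger d$ on $\Lambda^kL^*$, and let $b_k$ be the Betti numbers of $L$. The nonzero squared masses are then
\[
\hbox{spin }\tfrac32:\ \sigma_1\ ,\qquad
\hbox{spin }1:\ \sigma_1,\sigma_1,\sigma_2\ ,\qquad
\hbox{spin }\tfrac12:\ \sigma_2,\sigma_2,\sigma_3\ .
\]
There are also $1+b_1$ massless gravitini, $b_1+b_2$ massless vectors and $b_2+b_3$ massless spin-1/2 fermions. This fixes the $N=1$ multiplets, and with them the scalar masses:
\begin{center}
\begin{tabular}{lcc}
multiplet & nonzero squared masses & number massless\\ \hline
spin-3/2 & $\sigma_1$ & $b_1$\\
vector & $\sigma_2$ & $b_2$\\
chiral & $\sigma_3$ with $\sigma_1$ removed & $b_3$
\end{tabular}
\end{center}

Let us apply this to the vacuum of Section 2.2. Let $m$ be the mass of the triplet of gravitini, and let $R_j$ be the representation of spin $j$. Then
\begin{equation}
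\Lambda^0r^*=R_0\ ,\qquad \Lambda^1r^*\simeq\Lambda^3r^*=2R_{1/2}\ ,\qquad \Lambda^2r^*=3R_0+R_1\ .
\end{equation}
On $\Lambda^ps^*\otimes R_j$, the operator $d$ is the differential of $su(2)$ with coefficients in $R_j$. For $p=0$ and $p=2$, the eigenvalue of $2d^\dagger d$ is $j(j+1)m^2$, with multiplicity $2j+1$. For $p=1$, $2d^\dagger d$ is $m^2$ times the square of the curl, $1+\vec S\cdot\vec J$, where $\vec S$ and $\vec J$ are the spins of the two factors. This gives $(j+1)^2m^2$ with multiplicity $2j+3$ and, for $j\geq1$, $j^2m^2$ with multiplicity $2j-1$.

In units of $m^2$, with multiplicities as subscripts,
\begin{equation}
\sigma_1=\{1_3,\,(\tfrac34)_4\}\ ,\qquad
\sigma_2=\{2_3,\,(\tfrac94)_8\}\ ,\qquad
\sigma_3=\{(\tfrac34)_8,\,1_{10},\,4_5\}\ .
\end{equation}
It follows that $b_2=21-7-11=3$ and $b_3=35-11-23=1$. Apart from the graviton multiplet, the spectrum is
\begin{center}
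\begin{tabular}{ll}
multiplet & $({\rm mass}/m)^2$\\ \hline
spin-3/2 & $1_3,\ (3/4)_4$\\
vector & $0_3,\ 2_3,\ (9/4)_8$\\
chiral & $0_1,\ (3/4)_4,\ 1_7,\ 4_5$
\end{tabular}
\end{center}

There are two independent checks. First, the ratio $3/4$ arises here as the Casimir of a doublet, and it agrees with the value found directly in (\ref{YYY}). Second, the mass matrix of the twelve vectors $(Ix)$ is the Gram matrix of the noncompact parts of their generators. It is proportional to
\begin{equation}
\sum_{J=1,2}\ \sum_{K=3,4}\lambda_{IJK}\lambda_{I'JK}={\rm diag}(1,1,0,2)\ .
\end{equation}
This reproduces the six vectors in the triplet of spin-3/2 multiplets, the three massless vectors, and the triplet at $2m^2$.

The other sixteen vectors are massive. Their generators lie in the $({\bf 2},{\bf 32'})$ and carry a single value of the $SL(2)$ index \cite{DGR}. Their commutators would lie in $sl(2)$, which is not gauged, so they vanish. The gauge algebra is therefore
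\begin{equation}
\big(so(3,1)\oplus so(3,1)\big)\ltimes\mathbb R^{16}\ ,
\end{equation}
spontaneously broken to the diagonal $so(3)$.

\subsection{The Forbidden Patterns}

Finally, suppose that $N'=3$, $5$ or $7$. Let $U=\ker A$ be the space of unbroken supersymmetries, and let $W=U^\perp$. Regard $B$ as a triple bracket on $\mathbb C^8$. By (\ref{Killing}), it takes its values in $W$.

For $\alpha,\beta$ in $U$, equation (\ref{T}) shows that $X_{\alpha\beta}$ has no noncompact part. It acts through the matrix
\begin{equation}
(C_{\alpha\beta})^n{}_l=B^n{}_{\alpha\beta l}\ .
\end{equation}
Since $X$ is gauge invariant, the $C_{\alpha\beta}$ and their adjoints leave $A$ and $B$ invariant. In particular they preserve $U$ and $W$. The image of each $C_{\alpha\beta}$ lies in $W$, so all these matrices annihilate $U$. The invariance of $B^n{}_{\alpha\beta l}$ then implies that the $C_{\alpha\beta}$ commute with each other and with their adjoints.

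We can therefore split $W$ into orthogonal eigenspaces $W_q$, labelled by antisymmetric matrices of eigenvalues $q_{\alpha\beta}$. The invariant form $A$ is nondegenerate on $W$, and it pairs $W_q$ with $W_{-q}$. Since $\dim W=8-N'$ is odd, $\dim W_0$ is odd.

For $w$ in a basis of $W_0$, consider the two-forms $\bar w_mB^m{}_{\alpha ij}$. They are linearly independent, by (\ref{gram}). They vanish if $i$ or $j$ lies in $U$, because $C_{\alpha\beta}^\dagger w=0$. They also have weight zero. Hence
\begin{equation}
N'\,\dim W_0\ \le\ \dim(\Lambda^2W)_0\ .
\label{ineq}
\end{equation}

For $N'=7$ and $N'=5$, the right-hand side is at most $0$ and $3$, respectively. We recover the known exclusion of these cases \cite{ADFL}. For $N'=3$, the inequality reads $15\le10$ if $\dim W_0=5$, and $9\le4$ if $\dim W_0=3$. If $\dim W_0=1$ and the other four weights are distinct, it reads $3\le2$. The only remaining possibility is
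\begin{equation}
W=W_{-q}+W_0+W_q\ ,\qquad \dim W_0=1\ ,\qquad \dim W_{\pm q}=2\ .
\end{equation}

The antisymmetric $3\times3$ matrix $q$ has a null vector. Choose it as the direction $i=0$, and form the corresponding algebra $L$. Then $C_{0\beta}=0$, so the other two directions of $U$ are central in $L$. By (\ref{count}), $[L,L]$ has dimension five. Therefore $[W,W]=W$.

The bracket respects the weights. If $w$ spans $W_0$, it follows that
\begin{equation}
[w,W_q]=W_q\ ,\qquad [W_q,W_{-q}]=W_0\ ,\qquad [W_q,W_q]=0\ .
\label{graded}
\end{equation}
Let $x,x'$ be a basis of $W_q$. For any $y$ in $W_{-q}$, write $[x,y]=cw$ and $[x',y]=c'w$. The Jacobi identity gives
\begin{equation}
c\,[w,x']=c'\,[w,x]\ .
\end{equation}
By the first relation in (\ref{graded}), $[w,x]$ and $[w,x']$ are independent, so $c=c'=0$. This contradicts the second relation. {\it No gauging has a Minkowski vacuum with $N'=3$.}

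\section{Discussion and Conclusion}

We have shown that gauged $N=8$ supergravity has a flat vacuum with $N'=1$, and none with $N'=3$, $5$ or $7$. The even values are realized in \cite{CSS}. The possible patterns of spontaneous breaking in flat space are therefore exactly
\begin{equation}
N=8\ \longrightarrow\ N'=6,\ 4,\ 2,\ 1,\ 0\ .
\end{equation}
In particular, the $N'=3$ spectrum proposed in \cite{DI} is not realized, and the pairing of gravitino masses seen in \cite{DZ,CDIZ} is not a general property of the theory.

Below the scale $m$, the new vacuum is described by $N=1$ supergravity coupled to an $SO(3)$ vector multiplet and one neutral chiral multiplet. The latter contains the $SL(2)/SO(2)$ modulus. Every other physical scalar has a positive squared mass.

The mechanism extends that of \cite{AB}. Each massive gravitino again comes with a spontaneously broken complex central charge. The new feature is that the seven charges cannot commute: they must form one of the two algebras in (\ref{two}). The three dual forms of the massive multiplet correspond to different electric frames of one nonlinear theory. That theory has the full $N=8$ field content, so it is not a completion of the minimal $N=2$ models of \cite{AB}.

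Several questions remain. We have not determined whether the $N'=1$ vacuum is unique up to dualities, or whether the second algebra in (\ref{two}) occurs. We have not considered quantum corrections, and we do not know whether the gauging (\ref{F}) descends from a higher-dimensional theory.

\end{document}
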